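\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}
\usepackage[a4paper,vmargin={2.5cm,3cm},hmargin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
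\newcommand{\conv}{\overline{\operatorname{conv}}}

\begin{document}

\title{A short proof of the partition regularity of Pythagorean pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Klurman, and Moreira proved that every set of positive
multiplicative density, and hence some cell of every finite partition of $\N$,
contains both legs of a Pythagorean triple, and also a leg and the hypotenuse of
one. We give a short proof that uses no analytic number theory and no higher
order Fourier analysis. It combines the multiplicativity of the form
$m^2+\kappa n^2$ with a convexity argument in Hilbert space, and its only
external inputs are textbook facts from functional analysis and ergodic theory.
\end{abstract}

\subjclass[2020]{Primary: 05D10; Secondary: 11B30, 37A44.}
\keywords{Partition regularity, Pythagorean pairs, multiplicative recurrence,
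invariant means, degree lowering.}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
An equation is \emph{partition regular} if, however $\N=\{1,2,\dots\}$ is colored
with finitely many colors, it has a solution whose entries share a color. Erd\H os
and Graham asked whether $x^2+y^2=z^2$ has this property (see \cite{Gr07}). The
answer is known to be positive for two colors \cite{HKM16,Le26}.

For an arbitrary number of colors, one can ask that just two of the three
variables share a color. Frantzikinakis and Host \cite{FH17} achieved this for
equations such as $16x^2+9y^2=z^2$, and Frantzikinakis, Klurman, and Moreira
\cite{FKM25} achieved it for the Pythagorean equation itself. The proof in
\cite{FKM25} has two substantial components. Aperiodic multiplicative functions
are handled by the uniformity theorems of \cite{FH17}, which depend on the inverse
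theorem for the Gowers norms and on equidistribution on nilmanifolds. Pretentious
multiplicative functions are handled by concentration estimates, including one
along $m^2+n^2$, with special weights for the functions $n^{it}$. Uniformity and
concentration also underlie the later treatments known to us: the extension to
other coefficients in \cite{FKM24}, the ergodic theorem along Pythagorean ratios
in \cite{Le26}, and the quantitative result for two legs in \cite{Xi26}.

The purpose of this article is to give a proof that needs neither component. We
do not divide multiplicative functions into aperiodic and pretentious ones, and
prime numbers play no role. A single argument covers both kinds of pairs.
Section~\ref{S:Roadmap} describes it, and Section~\ref{SS:Earlier} identifies
the ideas that we have borrowed.

\subsection{Partition and density regularity of Pythagorean pairs}
Finite non-empty sets $\Phi_K\subset\N$ form a \emph{multiplicative F\o lner
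sequence} $\Phi$ if $|\Phi_K\cap x\Phi_K|/|\Phi_K|\to1$ as $K\to\infty$, for each
$x\in\N$. For $\Lambda\subset\N$ put
$$
\bar d_\Phi(\Lambda):=\limsup_{K\to\infty}\frac{|\Lambda\cap\Phi_K|}{|\Phi_K|},
$$
and drop the bar when the limit exists. The set $\Lambda$ has \emph{positive
multiplicative density} if this quantity is positive for at least one $\Phi$.

\begin{theorem}[Frantzikinakis--Klurman--Moreira]\label{T:Pairs}
Let $a,b,c\in\N$ be such that $ac$ is a square, and let $\Lambda\subset\N$ have
positive multiplicative density. Then the equation $ax^2+by^2=cz^2$ has
\begin{enumerate}
\item a solution with distinct $x,y\in\Lambda$ and $z\in\N$;
\item a solution with distinct $y,z\in\Lambda$ and $x\in\N$.
\end{enumerate}
In particular, every finite coloring of $\N$ has a color class $\Lambda$ for
which both conclusions hold.
\end{theorem}

\begin{remarks}
$\bullet$ The case where $a,b,c$ are all squares is \cite[Theorems~1.1
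and~1.2]{FKM25}. The weaker hypothesis comes from the sequel \cite{FKM24}, and it
costs us nothing.

$\bullet$ Our proof gives no quantitative bounds. We do not treat the separate
results of \cite{FKM25} on triples in level sets of multiplicative functions and
on other patterns.
\end{remarks}

\subsection{Parametric reformulation of the main result}
For all $m,n\in\N$, the integers
\begin{equation}\label{E:param}
x=c\,|m^2-ab\,n^2|,\qquad y=2ac\,mn,\qquad z=\sqrt{ac}\,(m^2+ab\,n^2)
\end{equation}
satisfy $ax^2+by^2=cz^2$, and so do $kx,ky,kz$ for every $k\in\N$. Write
$x^{-1}\Lambda:=\{k\in\N\colon kx\in\Lambda\}$. The two parts of
Theorem~\ref{T:Pairs} follow from \eqref{E:param} and the cases $\kappa=-ab$ and
$\kappa=ab$ of the next statement, with $\varepsilon=\delta^2$.

\begin{theorem}\label{T:Parametric}
Let $\kappa$ be a non-zero integer, $\ell,\ell'\in\N$, and $\varepsilon>0$. Let
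$\Phi$ be a multiplicative F\o lner sequence, $\Lambda\subset\N$, and
$\delta:=\bar d_\Phi(\Lambda)$. Then for a set of $(m,n)\in\N^2$ of positive lower
density, the integers $x:=\ell\,|m^2+\kappa n^2|$ and $y:=\ell'mn$ are positive,
distinct, and satisfy
$$
\bar d_\Phi(x^{-1}\Lambda\cap y^{-1}\Lambda)>\delta^2-\varepsilon .
$$
\end{theorem}

\subsection{Notation}
We write $[N]:=\{1,\dots,N\}$, and lower density in $\N^2$ is taken along the
squares $[N]^2$. The average over a finite set $I$ is denoted by $\E_{n\in I}$,
and $\conv$ stands for the closed convex hull in $L^2$. A \emph{mean} on a set is
a positive linear functional $M$ on the bounded functions on that set, with
$M1=1$. We write $M_n\,\gamma(n)$ for $M\gamma$.

The integer $\kappa\ne0$ is fixed from now on, and we let
$$
R(t):=\frac{t}{t^2+\kappa},\qquad
\Omega:=\{r\in\Q\colon r(r^2+\kappa)\ne0\},\qquad r':=-\frac{\kappa}{r}.
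$$
The map $r\mapsto r'$ is an involution of $\Omega$ without fixed points.
\emph{The notation $r\to\infty$ means that $r$ leaves every finite subset of the
countable set $\Omega$.}

\section{Roadmap to the proof}\label{S:Roadmap}

In this section we deduce Theorem~\ref{T:Parametric} from two propositions, which
are proved in Section~\ref{S:Affine}.

\subsection{Reduction of Theorem~\ref{T:Parametric} to a convexity property}
Let $\CM$ be the compact group of characters $f$ of the discrete group
$\Q^\times$. For $r\in\Omega$ define $u_r\colon\CM\to\C$ by $u_r(f):=f(R(r))$.

A \emph{M\"obius map} is a fractional linear map $g$ given by a non-singular
integer matrix. For $S\subset\Q$, let $g^{-1}S$ be the set of $q\in\Q$ for which
$g(q)$ is defined and lies in $S$.

\begin{definition}
Given $S\subset\Q$, a subset of $\Q$ is \emph{negligible} if it is covered by a
finite set together with finitely many sets $g^{-1}S$, where $g$ is a M\"obius
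map. We call $S$ \emph{small} if $\Q$ is not negligible.
\end{definition}

Finite unions and M\"obius preimages of negligible sets are negligible. For
Theorem~\ref{T:Pairs} alone it would be enough to consider finite $S$, in which
case negligible means finite. The general notion supplies the positive lower
density in Theorem~\ref{T:Parametric}.

\begin{theorem}\label{T:Convex}
Let $\sigma$ be a Borel probability measure on $\CM$ with $\sigma(\{1\})=0$, and
let $S\subset\Q$ be small. Then $0\in\conv\{u_r\colon r\in\Omega\setminus S\}$ in
$L^2(\sigma)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Parametric} assuming Theorem~\ref{T:Convex}]
Choose a subsequence $\Psi$ of $\Phi$ such that $d_\Psi(\Lambda)=\delta$ and all
the densities
$$
\varphi(\pm y/x):=d_\Psi(x^{-1}\Lambda\cap y^{-1}\Lambda),\qquad x,y\in\N,
$$
exist. By the F\o lner property, $\varphi$ is a well defined function on
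$\Q^\times$, and
$$
\varphi(\pm y/x)-\delta^2=\lim_{K\to\infty}\E_{k\in\Psi_K}
\big(\mathbf 1_\Lambda(kx)-\delta\big)\big(\mathbf 1_\Lambda(ky)-\delta\big).
$$
Thus $\varphi-\delta^2$ is positive definite. Applying Bochner's theorem and
separating the atom at $1$, we find $\alpha,\beta\ge0$ and a probability measure
$\sigma$ with $\sigma(\{1\})=0$ such that
$$
\varphi(q)=\delta^2+\alpha+\beta\int_\CM f(q)\,d\sigma(f),\qquad q\in\Q^\times .
$$
Let $\lambda:=\ell'/\ell$ and
$S:=\{r\in\Omega\colon\varphi(\lambda R(r))>\delta^2-\varepsilon\}$. For
$r\in\Omega\setminus S$, the function $u_r$ lies in the closed convex set
$\{u\colon\beta\,\Re\int f(\lambda)u(f)\,d\sigma(f)\le-\varepsilon\}$, which does
not contain $0$. By Theorem~\ref{T:Convex}, $S$ is not small.

Hence there are M\"obius maps $g_1,\dots,g_k$, with matrix entries bounded by $C$
say, such that the sets $g_i^{-1}S$ cover all but finitely many rationals. For
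each $N$, one of these sets contains the ratios of at least $N^2/k-O(N)$ pairs in
$[N]^2$. The corresponding matrix sends these pairs injectively to pairs
$(m,n)\in\Z^2$ with $m/n\in S$ and $|m|,|n|\le2CN$. Since $S=-S$ and $0\notin S$,
the set $\{(m,n)\in\N^2\colon m/n\in S\}$ has lower density at least
$1/(16kC^2)$. For a pair in this set we have $x,y>0$ and $y/x=\lambda|R(m/n)|$,
so the required inequality holds. Finally, $x=y$ for at most four values of
$m/n$, and these account for a set of density zero.
\end{proof}

\subsection{Proof plan for Theorem~\ref{T:Convex}}\label{SS:Plan}
Fix $\sigma$ and $S$ as in the theorem. For $r\in\Omega$, consider the M\"obius
map $g_r(t):=(rt-\kappa)/(t+r)$. Brahmagupta's identity
$(rt-\kappa)^2+\kappa(t+r)^2=(r^2+\kappa)(t^2+\kappa)$ gives
\begin{equation}\label{E:identity}
R(g_r(t))=R(r)\cdot\frac{(t+r)(t+r')}{t^2+\kappa}.
\end{equation}
So if we apply $f$ and average over $t$, we obtain $u_r(f)$ times a multiplier.
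We will show that this multiplier has a limit $\rho(f)$ as $r\to\infty$. Repeated
averaging then removes every $f$ with $\rho(f)\ne1$. The equality $\rho(f)=1$
forces $f(R(t))=\overline{f(t)}$ for typical $t$, and this has mean zero when the
averaging is invariant under dilations and $f\ne1$.

To make this precise, let $\Gamma:=\Q(t)^\times$ be the countable group of
non-zero rational functions, and let $X$ be its compact metrizable dual group.
For $P\in\Gamma$ let $e_P(x):=x(P)$, so that $|e_P|=1$ and $e_{PQ}=e_Pe_Q$. One
should think of $e_P$ as $f(P(q))$ for a random $f$ and a random rational $q$.
For $h\in\Q$ and $n\in\Q^\times$, the substitutions $t\mapsto t+h$ and
$t\mapsto t/n$ are automorphisms of $\Gamma$. Composition with the dual
automorphisms of $X$ defines operators $T_h$ and $D_n$ with
\begin{equation}\label{E:TD}
T_he_P=e_{P(t+h)},\qquad D_ne_P=e_{P(t/n)},\qquad D_nT_h=T_{nh}D_n .
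\end{equation}
Let $\CC$ be the $\sigma$-algebra generated by the functions $e_q$ with
$q\in\Q^\times$. Every $\CC$-measurable function is fixed by all $T_h$ and $D_n$.

\begin{proposition}\label{P:System}
There is a Borel probability measure $\mu$ on $X$ with the following properties.
\begin{enumerate}
\item\label{I:inv} It is preserved by all $T_h$ and $D_n$.
\item\label{I:marg} Its image under the restriction map $X\to\CM$ is $\sigma$.
\item\label{I:conv} If $P\in\Gamma$, and $Z$ is a negligible set containing the
rational zeros and poles of $P$, then
$\E(e_P\,|\,\CC)\in\conv\{e_{P(q)}\colon q\in\Q\setminus Z\}$.
\end{enumerate}
\end{proposition}

Using \eqref{I:marg}, we identify $L^2(\sigma)$ with $L^2(X,\CC,\mu)$, and $u_r$
with $e_{R(r)}$. Let $\CI\supset\CC$ be the $\sigma$-algebra of sets invariant
under all $T_h$, and put
$$
F:=e_t,\qquad F^*:=\E(F\,|\,\CI),\qquad H:=e_{1/(t^2+\kappa)},\qquad
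\rho:=\E\big((F^*)^2H\,\big|\,\CC\big).
$$
Note that $|\rho|\le1$. The convergence of the multipliers takes the following
form.

\begin{proposition}\label{P:Multiplier}
We have $\E(T_rF\cdot T_{r'}F\cdot H\,|\,\CC)\to\rho$ in $L^2(\mu)$ as
$r\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:Convex} assuming
Propositions~\ref{P:System} and~\ref{P:Multiplier}]
Let
$$
\CK:=\bigcap_{Z\text{ negligible}}\conv\{u_r\colon r\in\Omega\setminus Z\}.
$$
As $S$ is negligible, it suffices to show that $0\in\CK$. If $g$ is a M\"obius map
and $Z$ is negligible, then $g(q)\in\Omega\setminus Z$ for all $q$ outside a
negligible set. So Proposition~\ref{P:System}\eqref{I:conv} gives
\begin{equation}\label{E:inK}
\E(e_{R\circ g}\,|\,\CC)\in\CK\quad\text{for every M\"obius map }g.
\end{equation}
In particular, the closed convex set $\CK$ contains
$w:=\E(e_R\,|\,\CC)=\E(FH\,|\,\CC)$. Let $v$ be the unique element of $\CK$ of
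minimal norm, and let $B:=\{\rho=1\}\in\CC$.

\smallskip
\noindent\textbf{Claim 1.} \emph{The function $v$ vanishes outside $B$.}

By \eqref{E:identity} and \eqref{E:inK}, we have
$u_r\cdot\E(T_rF\cdot T_{r'}F\cdot H\,|\,\CC)\in\CK$ for every $r\in\Omega$. Hence
$\operatorname{dist}(\rho u_r,\CK)\to0$ as $r\to\infty$, by
Proposition~\ref{P:Multiplier}. For each $\eta>0$, the closed convex set
$\{u\colon\operatorname{dist}(\rho u,\CK)\le\eta\}$ therefore contains $u_r$ for
all but finitely many $r$, and so it contains $\CK$. This shows that
$\rho\,\CK\subset\CK$. Since $\|\rho v\|_2\le\|v\|_2$, uniqueness gives
$\rho v=v$, which is the claim.

\smallskip
\noindent\textbf{Claim 2.} \emph{The function $w$ vanishes on $B$.}

We have $\int_B(F^*)^2H\,d\mu=\mu(B)$, and the integrand has modulus at most $1$.
So almost everywhere on $B$ we have $(F^*)^2H=1$, and in particular $|F^*|=1$.
Since $B\in\CI$,
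$$
\int_B|F-F^*|^2\,d\mu=\int_B\big(1-|F^*|^2\big)\,d\mu=0 .
$$
Thus $F^2H=1$ on $B$, and $w=\E(\overline F\,|\,\CC)$ there. On the other hand,
for every $n\in\Q^\times$,
$$
\E(\overline F\,|\,\CC)=\E(D_n\overline F\,|\,\CC)=e_n\cdot\E(\overline F\,|\,\CC).
$$
Because $\sigma(\{1\})=0$, at almost every point some $e_n$ differs from $1$.
Hence $\E(\overline F\,|\,\CC)=0$, and the claim follows.

\smallskip
The minimality of $v$ implies $\Re\langle w-v,v\rangle\ge0$, while the two claims
give $\langle w,v\rangle=0$. Therefore $v=0$.
\end{proof}

\subsection{Relation to earlier arguments}\label{SS:Earlier}
The passage to a measure on $\CM$ is taken from \cite{FH17,FKM25}. The dilation
invariance in Claim~2 plays the part of the multiplicative average over the
parameter $Q$ in \cite{FKM25}. Removing the quadratic form by means of its
multiplicativity and an orthogonality argument goes back to the use of the
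Daboussi--K\'atai criterion over quadratic rings in \cite{FH17}. The departure
from those works is that we use \eqref{E:identity} to produce a convex set
invariant under multiplication by $\rho$. We then need to understand only the
extreme case $\rho=1$.

Bergelson and Moreira \cite{BM17} applied affine-invariant averages on a field to
Ramsey theory. In Section~\ref{S:Affine} we replace a single correlation by the
average of its dilates, a device from the theory of strongly stationary processes
\cite{Je97} that is used for multiplicative functions in \cite{FH18}. The test for
weak convergence in that section is R\'enyi's \cite{Re58}. Lemma~\ref{L:Control}
is standard and descends from \cite{Fu77}. Section~\ref{S:Vanishing} is an
instance of the degree lowering method of Peluse \cite{Pe19}, which was adapted to
ergodic theory in \cite{Fr23} and to actions of fields in \cite{BF21}. Its last
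two steps are also close in spirit to Berg's theorem that disjointness from a
distal system can be tested on Kronecker factors (see \cite{MRR17}).

\section{Background and preparation}\label{S:Background}

\subsection{Invariant means}
A mean on $\Q$ is \emph{invariant} if it is unchanged by translations. The sets
$$
I_N:=\{k/N!\colon 1\le k\le N\cdot N!\}
$$
avoid $0$ and form a F\o lner sequence in $(\Q,+)$. So every weak$^*$ limit point
of the averages $\E_{n\in I_N}$ is an invariant mean.

A bounded function $\gamma\colon\Q\to\C$ is \emph{null} if $M|\gamma|=0$ for every
invariant mean $M$. Finite sums and uniform limits of null functions are null. If
$\gamma$ is null, then so are $|\gamma|^2$, $|\gamma|^{1/2}$, and
$h\mapsto\gamma(ch)$ for $c\in\Q^\times$. We use van der Corput's lemma in the
following form.

\begin{lemma}\label{L:vdC}
Let $M$ be an invariant mean and $(V_n)_{n\in\Q}$ a bounded family in a Hilbert
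space. If $\gamma(h):=M_n\langle V_{n+h},V_n\rangle$ is null, then
$M_n\langle V_n,G\rangle=0$ for every vector $G$.
\end{lemma}

\begin{proof}
By invariance and the Cauchy--Schwarz inequality,
$$
|M_n\langle V_n,G\rangle|^2=|M_n\langle\E_{h\in I_N}V_{n+h},G\rangle|^2
\le\|G\|^2\,\E_{h_1,h_2\in I_N}|\gamma(h_1-h_2)|.
$$
Every weak$^*$ limit point of these double averages is an invariant mean, so the
right side tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Ergodic actions of the rationals}\label{SS:Ergodic}
Here and in Section~\ref{S:Vanishing}, $(T_h)_{h\in\Q}$ is an arbitrary
\emph{ergodic} measure preserving action of $(\Q,+)$ on a standard probability
space with measure $\nu$. We write $\Delta_hG:=T_hG\cdot\overline G$.

An \emph{eigenfunction} is a function $\chi$ of modulus $1$ with
$T_h\chi=\xi(h)\chi$ for all $h$, where the \emph{eigenvalue} $\xi$ is a character
of $(\Q,+)$. We write the group of these characters additively. It is a vector
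space over $\Q$, with $(c_1\xi_1+c_2\xi_2)(h)=\xi_1(c_1h)\,\xi_2(c_2h)$. Choosing
one eigenfunction for each eigenvalue gives a countable orthonormal set $\CE$,
whose span contains all eigenfunctions. Let $\Pi$ be the orthogonal projection
onto the closed span of $\CE$. It is the conditional expectation on the Kronecker
factor, so it preserves $L^\infty(\nu)$ and commutes with complex conjugation.

We need two classical facts about $G_1,G_2\in L^2(\nu)$. They are valid for all
invariant means because the usual F\o lner averages converge uniformly over the
translates of $I_N$.
\begin{itemize}
\item \emph{Mean ergodic theorem.} If $M$ is an invariant mean and $c_1\ne c_2$
are rationals, then
$M_n\int T_{c_1n}G_1\cdot T_{c_2n}G_2\,d\nu=\int G_1\,d\nu\int G_2\,d\nu$.
\item \emph{Koopman--von Neumann theorem.} If $\Pi G_1=0$, then
$h\mapsto\int T_hG_1\cdot G_2\,d\nu$ is null.
\end{itemize}

\begin{lemma}\label{L:Control}
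Let $M$ be an invariant mean, let the $c_i$ be distinct rationals, and let the
$G_i$ be in $L^\infty(\nu)$.
\begin{enumerate}
\item\label{I:three} If $\Pi G_1=0$, then
$M_n\,\xi(n)\int\prod_{i=1}^3T_{c_in}G_i\,d\nu=0$ for every character $\xi$.
\item\label{I:four} If $h\mapsto\|\Pi\Delta_hG_1\|_2$ is null, then
$M_n\int\prod_{i=1}^4T_{c_in}G_i\,d\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|G_i|\le1$. Subtracting the same number from all $c_i$ does
not change the integrals.

For \eqref{I:three}, arrange that $c_3=0$, and apply Lemma~\ref{L:vdC} to
$V_n:=\xi(n)\,T_{c_1n}G_1\cdot T_{c_2n}G_2$. The mean ergodic theorem gives
$$
\gamma(h)=\xi(h)\int\Delta_{c_1h}G_1\,d\nu\int\Delta_{c_2h}G_2\,d\nu,
$$
which is null by the Koopman--von Neumann theorem.

For \eqref{I:four}, arrange that $c_4=0$, and apply Lemma~\ref{L:vdC} to
$V_n:=\prod_{i=1}^3T_{c_in}G_i$. Now
$\gamma(h)=M_n\int\prod_{i=1}^3T_{c_in}\Delta_{c_ih}G_i\,d\nu$. By
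\eqref{I:three}, we can replace $\Delta_{c_1h}G_1$ here by its projection. So
$|\gamma(h)|\le\|\Pi\Delta_{c_1h}G_1\|_2$, and $\gamma$ is null.
\end{proof}

\section{A vanishing property for ergodic actions}\label{S:Vanishing}

Proposition~\ref{P:Multiplier} will be obtained by applying the next result on
each ergodic component of $\mu$.

\begin{proposition}\label{P:Vanishing}
In the setting of Section~\ref{SS:Ergodic}, let $s\in\Omega$ and
$F_1,\dots,F_4\in L^\infty(\nu)$, with $\int F_1\,d\nu=0$. Then
$$
\lim_{r\to\infty}\limsup_{N\to\infty}\Big|\E_{n\in I_N}\int
T_{rn}F_1\cdot T_{r'n}F_2\cdot T_{sn}F_3\cdot T_{s'n}F_4\,d\nu\Big|=0 .
$$
\end{proposition}

\begin{proof}
We may assume that $|F_i|\le1$. Suppose that the conclusion fails. Then there are
$\eta>0$, distinct $r_j\in\Omega\setminus\{s,s'\}$, and invariant means $M^{(j)}$,
for $j\in\N$, such that the multilinear forms
$$
L_j(G_1,G_2,G_3,G_4):=M^{(j)}_n\int
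T_{r_jn}G_1\cdot T_{r_j'n}G_2\cdot T_{sn}G_3\cdot T_{s'n}G_4\,d\nu
$$
on $L^\infty(\nu)$ satisfy $|L_j(F_1,F_2,F_3,F_4)|\ge\eta$. For each $j$, the four
numbers $r_j,r_j',s,s'$ are distinct. Fix a non-principal ultrafilter $\CU$ on
$\N$, and let $L:=\lim_{j\to\CU}L_j$. This form is $L^2$-continuous in each
variable when the other three are fixed. We will reach a contradiction by showing
that $L(F_1,F_2,F_3,F_4)=0$.

\smallskip
\noindent\textbf{Step 1 (Eigenfunctions).} We show that if $\chi$ is an
eigenfunction with eigenvalue $\xi_1\ne0$, then
\begin{equation}\label{E:eigen}
L(\chi,G_2,G_3,G_4)=0\quad\text{for all }G_2,G_3,G_4\in L^\infty(\nu).
\end{equation}
For any $c\in\Q$ we have $T_{r_jn}\chi=\xi_1((r_j-c)n)\,T_{cn}\chi$. So, at the
cost of a character in $n$, we can merge $\chi$ with whichever of $G_2,G_3,G_4$ we
like. If $\Pi G_i=0$ for some $i$, we merge $\chi$ with one of the other two, and
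Lemma~\ref{L:Control}\eqref{I:three} gives $L_j(\chi,G_2,G_3,G_4)=0$ for all $j$.
By linearity and continuity, applied to one variable at a time, it therefore
suffices to prove \eqref{E:eigen} when $G_2,G_3,G_4$ are eigenfunctions, say with
eigenvalues $\xi_2,\xi_3,\xi_4$.

An invariant mean annihilates every non-trivial character. Hence
$L_j(\chi,G_2,G_3,G_4)=0$ unless
$$
r_j\,\xi_1-\frac{\kappa}{r_j}\,\xi_2+s\,\xi_3+s'\xi_4=0 .
$$
Multiply by $r_j$ and apply a $\Q$-linear functional that takes the value $1$ at
$\xi_1$. This shows that $r_j$ is a root of a fixed monic quadratic polynomial,
which can happen for at most two values of $j$. So \eqref{E:eigen} holds.

\smallskip
\noindent\textbf{Step 2 (A Bessel inequality).} Let $\mathbf M$ be the mean on
$\N\times\Q$ given by $\mathbf M\gamma:=\lim_{j\to\CU}M^{(j)}_n\gamma(j,n)$, and
put
$$
Y_{j,n}:=T_{(r_j'-r_j)n}F_2\cdot T_{(s-r_j)n}F_3\cdot T_{(s'-r_j)n}F_4 .
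$$
Since $|L(G,F_2,F_3,F_4)|\le\|G\|_1$, there is $Y\in L^\infty(\nu)$ such that
\begin{equation}\label{E:dual}
L(G,F_2,F_3,F_4)=\mathbf M\int G\cdot Y_{j,n}\,d\nu=\int G\cdot Y\,d\nu,
\qquad G\in L^\infty(\nu).
\end{equation}
We claim that for every $G\in L^\infty(\nu)$,
\begin{equation}\label{E:Bessel}
\sum_{\chi\in\CE}\ \sup_{h\in\Q}\,|\langle G\cdot T_hY,\chi\rangle|^2\le\|G\|_2^2 .
\end{equation}
Take distinct $\chi_1,\dots,\chi_m\in\CE$ and any $h_1,\dots,h_m\in\Q$, and let
$z_k:=\langle G\cdot T_{h_k}Y,\chi_k\rangle$. Applying \eqref{E:dual} to the
functions $T_{-h_k}(G\overline{\chi_k})$, we get
$$
\sum_k|z_k|^2=\mathbf M\int G\cdot
\sum_k\overline{z_k}\,\overline{\chi_k}\;T_{h_k}Y_{j,n}\,d\nu .
$$
By the Cauchy--Schwarz inequality,
$$
\Big(\sum_k|z_k|^2\Big)^2\le\|G\|_2^2\,\sum_{k,l}\overline{z_k}\,z_l\;
\mathbf M\int\overline{\chi_k}\,\chi_l\cdot
T_{h_k}Y_{j,n}\cdot T_{h_l}\overline{Y_{j,n}}\,d\nu .
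$$
The last mean equals $L(\overline{\chi_k}\chi_l,G_2,G_3,G_4)$, where
$G_i:=T_{h_k}F_i\cdot T_{h_l}\overline{F_i}$. It vanishes for $k\ne l$ by
\eqref{E:eigen}, and it is at most $1$ for $k=l$. Thus
$\sum_k|z_k|^2\le\|G\|_2^2$, which proves \eqref{E:Bessel}.

\smallskip
\noindent\textbf{Step 3 (The function $Y$ is constant).} Let
$Y_0:=Y-\int Y\,d\nu$. By \eqref{E:eigen} and \eqref{E:dual} we have $\Pi Y_0=0$,
and so also $\Pi\overline{Y_0}=0$. Therefore
$$
\|\Pi\Delta_h\overline{Y_0}\|_2^2=\|\Pi\Delta_hY_0\|_2^2
=\sum_{\chi\in\CE}|\langle\overline{Y_0}\cdot T_hY_0,\chi\rangle|^2
=\sum_{\chi\in\CE}|\langle\overline{Y_0}\cdot T_hY,\chi\rangle|^2,
$$
where the two series agree term by term. Each term is a null function of $h$ by
the Koopman--von Neumann theorem, and the series converges uniformly in $h$ by
\eqref{E:Bessel}. So the sum is null, and Lemma~\ref{L:Control}\eqref{I:four}
gives $L_j(\overline{Y_0},F_2,F_3,F_4)=0$ for every $j$. By \eqref{E:dual},
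$$
\|Y_0\|_2^2=\int\overline{Y_0}\cdot Y\,d\nu=L(\overline{Y_0},F_2,F_3,F_4)=0 .
$$
Hence $Y$ is constant, and $L(F_1,F_2,F_3,F_4)=\int F_1\cdot Y\,d\nu=0$. This is
the desired contradiction.
\end{proof}

\section{The affine system}\label{S:Affine}

We return to the notation of Section~\ref{SS:Plan} and prove the two propositions
stated there.

\subsection{Proof of Proposition~\ref{P:System}}
Consider the means on $\Q$ that vanish on the indicator of every negligible set.
They form a weak$^*$ compact convex set that is preserved by all maps
$q\mapsto nq+h$ with $n\in\Q^\times$ and $h\in\Q$. This set is non-empty: as $S$
is small, some ultrafilter contains the complements of all negligible sets. Apply
the Markov--Kakutani fixed point theorem first to the translations, and then to
the dilations, which preserve the set of translation-invariant members. We obtain
a mean $M$ that ignores negligible sets and is invariant under both translations
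and dilations.

Define
$$
\Theta(P):=M_q\int_\CM f(P(q))\,d\sigma(f),\qquad P\in\Gamma,
$$
where the finitely many zeros and poles of $P$ can be ignored. Then $\Theta(1)=1$,
and $\Theta$ is positive definite, since
$$
\sum_{k,l}z_k\overline{z_l}\,\Theta(P_k/P_l)
=M_q\int_\CM\Big|\sum_kz_kf(P_k(q))\Big|^2d\sigma(f)\ge0 .
$$
By Bochner's theorem, there is a unique probability measure $\mu$ on $X$ with
$\int e_P\,d\mu=\Theta(P)$ for all $P\in\Gamma$. Affine substitutions preserve
$\Theta$, which gives \eqref{I:inv}. The restriction of $\Theta$ to $\Q^\times$ is
the Fourier transform of $\sigma$, which gives \eqref{I:marg}. Lastly, the
identity
$$
\langle\E(e_P\,|\,\CC),u\rangle=M_q\,\langle e_{P(q)},u\rangle
$$
holds for $u=e_c$ with $c\in\Q^\times$, as both sides equal $\Theta(P/c)$. By
linearity and continuity it holds for all $u\in L^2(X,\CC,\mu)$. Since $M$ ignores
$Z$, no such $u$ strictly separates $\E(e_P\,|\,\CC)$ from
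$\conv\{e_{P(q)}\colon q\notin Z\}$. This gives \eqref{I:conv}. \qed

\subsection{Proof of Proposition~\ref{P:Multiplier}}
By \eqref{E:TD}, we have $D_nF=\overline{e_n}\,F$, and $D_n$ commutes with
$\E(\,\cdot\,|\,\CI)$. As $e_n$ is $\CI$-measurable, it follows that
$D_nF^*=\overline{e_n}\,F^*$. Put $F_1:=F-F^*$. Then
$$
T_rF\cdot T_{r'}F-(F^*)^2=T_rF_1\cdot T_{r'}F+T_{r'}F_1\cdot T_rF^* .
$$
Since $r\mapsto r'$ is an involution of $\Omega$, it suffices to show, for
$F_2\in\{F,F^*\}$, that
$$
\theta_r:=\overline{\E(T_rF_1\cdot T_{r'}F_2\cdot H\,|\,\CC)}
$$
tends to $0$ in $L^2(\mu)$ as $r\to\infty$. Note that $|\theta_r|\le2$.

Let $W_r:=\theta_r\cdot T_rF_1\cdot T_{r'}F_2$. Then
$\|\theta_r\|_2^2=\int W_r\,H\,d\mu$, so it is enough to prove that $W_r\to0$
weakly. The family $(W_r)$ is bounded, and weak convergence can be tested in its
closed span. So we only need to show that $\langle W_r,W_s\rangle\to0$ as
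$r\to\infty$, for each fixed $s\in\Omega$.

Apply $D_n$ to the function $W_r\overline{W_s}$. It fixes $\theta_r$ and
$\theta_s$, and the factors $\overline{e_n}^{\,2}$ and $e_n^2$ that it produces
cancel. Thus, for every $n\in\Q^\times$,
$$
\langle W_r,W_s\rangle=\int\theta_r\overline{\theta_s}\cdot
T_{rn}F_1\cdot T_{r'n}F_2\cdot T_{sn}\overline{F_1}\cdot T_{s'n}\overline{F_2}\,d\mu .
$$
Let $\mu=\int\mu_x\,d\mu(x)$ be the ergodic decomposition for the action $(T_h)$.
For almost every $x$, the invariant function $\theta_r\overline{\theta_s}$ is
$\mu_x$-almost everywhere constant, and $\int F_1\,d\mu_x=0$ because
$\E(F_1\,|\,\CI)=0$. Averaging the last identity over $n\in I_N$ and using Fatou's
lemma, we get
$$
|\langle W_r,W_s\rangle|\le4\int\limsup_{N\to\infty}\Big|\E_{n\in I_N}\int
T_{rn}F_1\cdot T_{r'n}F_2\cdot T_{sn}\overline{F_1}\cdot
T_{s'n}\overline{F_2}\,d\mu_x\Big|\,d\mu(x).
$$
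As $r\to\infty$, the right side tends to $0$ by Proposition~\ref{P:Vanishing},
applied with $\nu=\mu_x$, and the bounded convergence theorem. This proves
Proposition~\ref{P:Multiplier}, and with it Theorems~\ref{T:Convex},
\ref{T:Parametric}, and~\ref{T:Pairs}. \qed

\begin{thebibliography}{99}

\bibitem{BM17} V.~Bergelson and J.~Moreira.
Ergodic theorem involving additive and multiplicative groups of a field and
$\{x+y,xy\}$ patterns. \emph{Ergodic Theory Dynam. Systems} \textbf{37} (2017),
673--692.

\bibitem{BF21} A.~Best and A.~Ferr\'e Moragues.
Polynomial ergodic averages for certain countable ring actions.
arXiv:2105.04008.

\bibitem{Fr23} N.~Frantzikinakis.
Joint ergodicity of sequences. \emph{Adv. Math.} \textbf{417} (2023), 108918.

\bibitem{FH17} N.~Frantzikinakis and B.~Host.
Higher order Fourier analysis of multiplicative functions and applications.
\emph{J. Amer. Math. Soc.} \textbf{30} (2017), 67--157.

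\bibitem{FH18} N.~Frantzikinakis and B.~Host.
The logarithmic Sarnak conjecture for ergodic weights.
\emph{Ann. of Math. (2)} \textbf{187} (2018), 869--931.

\bibitem{FKM25} N.~Frantzikinakis, O.~Klurman, and J.~Moreira.
Partition regularity of Pythagorean pairs.
\emph{Forum Math. Pi} \textbf{13} (2025), e5. Corrected version at
arXiv:2309.10636.

\bibitem{FKM24} N.~Frantzikinakis, O.~Klurman, and J.~Moreira.
Partition regularity of generalized Pythagorean pairs. arXiv:2407.08360.

\bibitem{Fu77} H.~Furstenberg.
Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic
progressions. \emph{J. Analyse Math.} \textbf{31} (1977), 204--256.

\bibitem{Gr07} R.~Graham.
Some of my favorite problems in Ramsey theory. In \emph{Combinatorial number
theory}, de Gruyter, Berlin, 2007, 229--236.

\bibitem{HKM16} M.~Heule, O.~Kullmann, and V.~Marek.
Solving and verifying the Boolean Pythagorean triples problem via
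cube-and-conquer. In \emph{Theory and applications of satisfiability testing, SAT
2016}, Springer, 2016, 228--245.

\bibitem{Je97} E.~Jenvey.
Strong stationarity and de Finetti's theorem.
\emph{J. Anal. Math.} \textbf{73} (1997), 1--18.

\bibitem{Le26} J.~Leng.
A new proof of two-color partition regularity of Pythagorean triples.
arXiv:2609.34676.

\bibitem{MRR17} J.~Moreira, F.~K.~Richter, and D.~Robertson.
Disjointness for measurably distal group actions and applications.
arXiv:1708.01934.

\bibitem{Pe19} S.~Peluse.
On the polynomial Szemer\'edi theorem in finite fields.
\emph{Duke Math. J.} \textbf{168} (2019), 749--774.

\bibitem{Re58} A.~R\'enyi.
On mixing sequences of sets.
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{9} (1958), 215--228.

\bibitem{Xi26} R.~Xiao.
Pythagorean pairs in boxes of prime powers. arXiv:2610.11965.

\end{thebibliography}

\end{document}
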